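\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\def\lotimes{\otimes^\mathrm{L}}
\def\rD{\mathrm{D}}
\def\rC{\mathrm{C}}
\def\Db{\mathrm{D^b}}
\def\dg{\mathrm{dg}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\Om{\Omega}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
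\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Hanihara's tilting theorem for Veronese subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 16E35, 13D02, 16G10}
\keywords{Veronese subring, singularity category, tilting object, higher representation infinite algebra, strict root pair, cluster category}

\begin{document}
\begin{abstract}
Hanihara constructed a tilting object in the graded singularity category of a Gorenstein Veronese subring of a polynomial ring. Its endomorphism algebra is higher representation infinite and carries a strict root pair, and the singularity category is the associated folded cluster category. We give a short proof of this theorem over an arbitrary field. The main step is a single induction along the Koszul complex, which involves only the Veronese modules and their shifts.
\end{abstract}

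\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
The {\it singularity category} $\sg R=\Db(\md R)/\per R$ of a Gorenstein ring $R$ is equivalent to the stable category of maximal Cohen-Macaulay modules \cite{Bu}. When $R$ is graded, a tilting object of the graded version $\sg^\Z\!R$ turns questions about these modules into questions about a finite dimensional algebra.

Veronese subrings are among the first examples of this principle. Iyama and Yoshino \cite{IY} classified the rigid Cohen-Macaulay modules over the completions of $k[x_1,x_2,x_3]^{(3)}$ and $k[x_1,\ldots,x_4]^{(2)}$, and their results were explained through cluster categories in \cite{KR,KMV}. Tilting objects for more general quotient singularities were found in \cite{IT,AIR}. Hanihara and Iyama \cite{HaI} then proved, for a Gorenstein isolated singularity of non-zero Gorenstein parameter, that any tilting object of $\sg^\Z\!R$ describes $\sg R$ as a {\it folded cluster category}. For all Gorenstein Veronese subrings, Hanihara \cite{Ha} found a tilting object for which this description also keeps track of the cluster tilting objects.

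\subsection{Results}
We give a simpler proof of that result. Throughout, $k$ is any field, $a\geq1$ and $n\geq2$ are integers, $d=an$, and $R=S^{(n)}$ is the $n$-th Veronese subring of $S=k[x_1,\ldots,x_d]$. We grade the ring $R$ and the $R$-module $S$ by placing the forms of degree $l$ in degree $\lfloor l/n\rfloor$. Set
\[ T=\bigoplus_{i=0}^{a-1}\Om^iS(i),\quad A=\End^\Z_{\sg R}(T),\quad U=\Hom^\Z_{\sg R}(T,\Om T(1)),\quad P=\Hom^\Z_{\sg R}(T,S), \]
and write $U^i$ for the derived tensor powers of $U$ over $A$.

\begin{Thm}[{\cite[1.1]{Ha}}; =\ref{tilting}, \ref{cluster}]\label{main}
The following assertions hold.
\begin{enumerate}
\item $T$ is a tilting object of $\sg^\Z\!R$.
\item $A$ is $(d-a-1)$-representation infinite, and $(U,P)$ is a strict $a$-th root pair of $\nu_{d-a-1}^{-1}$.
\item There is a commutative diagram whose vertical arrows are triangle equivalences:
\begin{equation}\label{diagram}
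\vcenter{\xymatrix@R=5mm{
\sg^\Z\!R\ar[r]\ar[d]&\sg^{\Z/a\Z}\!R\ar[r]\ar[d]&\sg R\ar[d]\\
\Db(\md A)\ar[r]&\rC_{d-1}(A)\ar[r]&\rC_{d-1}^{(1/a)}(A). }}
\end{equation}
\item It restricts to the following diagram of $(d-1)$-cluster tilting subcategories:
\begin{equation}\label{ctdiagram}
\vcenter{\xymatrix@R=5mm{
\add\{S(i)\mid i\in\Z\}\ar[r]\ar[d]^-\simeq&\add\{S(i)\mid i\in\Z/a\Z\}\ar[r]\ar[d]^-\simeq&\add S\ar[d]^-\simeq\\
\add\{P\lotimes_AU^i[i]\mid i\in\Z\}\ar[r]&\add\{P\lotimes_AU^i[i]\mid 0\leq i<a\}\ar[r]&\add P. }}
\end{equation}
\end{enumerate}
\end{Thm}

In \cite{Ha} the lower middle entry of \eqref{ctdiagram} is printed as $\add A$, that is, without the shifts $[i]$. This makes no difference for $a=1$. For $a\geq2$ the shifts are necessary, as we show in \ref{misprint}.

The substance of the theorem is the following vanishing.

\begin{Prop}[=\ref{van}]\label{ivan}
If $q>-a$, then $\Hom^\Z_{\sg R}(S,S(q)[m])=0$ unless $q=-m\geq0$.
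\end{Prop}

Hanihara's argument takes place among modules. The Koszul complex is cut into short exact sequences involving the summands $M_i$ of $S$ and auxiliary modules $N_{i,l}$. A first simultaneous induction constructs the syzygies of these sequences and shows that all $M_i$ and $N_{i,l}$ have linear resolutions \cite[4.3, 4.5]{Ha}. A second one locates the stable morphisms from $S$ to all their syzygies \cite[4.6]{Ha}.

We instead use the Koszul complex as a whole, inside $\sg^\Z\!R$. There it builds a Veronese module $M_j$, with $n\nmid j$, from the objects $M_{j-s}[s-1]$ for $1\leq s\leq d$. The inequality $j+nm\geq n$ passes from $M_j[m]$ to each of its pieces, and this gives an induction of a few lines. Neither the auxiliary modules nor the linearity of resolutions is needed. We also prove (3) directly, without the Morita theorem and the enhanced Auslander-Reiten duality of \cite{HaI}. The classical duality suffices, because the bimodule complexes to be compared have cohomology in one degree only.

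The remaining ingredients are not new. The reduction to \ref{ivan}, the use of rigidity and Serre duality for $m>0$, and the proof of generation by the Koszul complex follow \cite{Ha}. The degree argument in Step~1 of \ref{van} is as in \cite{Ya}. That $S$ is cluster tilting is due to Iyama \cite{Iy}, see also \cite{IT}; we include a version of the usual proof which works in every characteristic. Our induction is similar in spirit to regularity estimates for Veronese modules (see \cite{Co}), and the comparison of $\sg R$ with an orbit category of $\sg^\Z\!R$ goes back to \cite{KMV}.

\section{Root pairs and orbit categories}
This section contains the definitions and the formal part of the argument. We write $D=\Hom_k(-,k)$. For a finite dimensional algebra $A$ of finite global dimension, $\nu_N$ is the autoequivalence $-\lotimes_ADA[-N]$ of $\Db(\md A)=\per A$.

\begin{Def}[\cite{HIO,Ha2}]\label{def}
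Such an algebra $A$ is {\it $N$-representation infinite} if $\gldim A\leq N$ and $\nu_N^{-i}A\in\md A$ for all $i\geq0$. A bimodule complex $U$ and a projective module $P$ form a {\it strict $a$-th root pair} of $\nu_N^{-1}$ if
\begin{enumerate}
\item[(i)] $U^a\simeq\RHom_A(DA,A)[N]$ in the derived category $\rD(A^e)$ of bimodules,
\item[(ii)] $\RHom_A(P\lotimes_AU^j,P\lotimes_AU^i)=0$ for $0\leq i<j<a$,
\item[(iii)] $\add A=\add\bigoplus_{i=0}^{a-1}P\lotimes_AU^i$.
\end{enumerate}
\end{Def}

An object $T$ of a triangulated category $\T$ is {\it tilting} if $\thick T=\T$ and $\Hom_\T(T,T[l])=0$ for $l\neq0$. We use two standard facts on dg categories.
\begin{enumerate}
\item[(K1)] (\cite{Ke94}, \cite[Sections 3, 4]{Ke06}) Let $\C$ be a pretriangulated dg category such that $H^0\C$ is idempotent complete and has a tilting object $T$ with endomorphism algebra $A$. Then there is a quasi-equivalence $\C\simeq\per_\dg A$ which takes $T$ to $A$ and is the identity on their endomorphism algebras. It turns each dg automorphism of $\C$ into the quasi-functor $-\lotimes_AW$ for some invertible $W\in\rD(A^e)$.
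\item[(K2)] (\cite[Sections 5, 9]{Ke05}, see also \cite{FKQ}) An invertible quasi-functor $G$ of a dg category $\A$ has a dg orbit category $\A/G$. Up to quasi-equivalence, the sequence of projections $\A\to\A/G^a\to\A/G$ depends only on the quasi-equivalence class of the pair $(\A,G)$. If $G$ is a dg automorphism, then $\A/G$ has the objects of $\A$ and the morphism complexes $\bigoplus_{i\in\Z}\A(X,G^iY)$.
\end{enumerate}
Let $V^a\simeq\RHom_A(DA,A)[e]$ in $\rD(A^e)$, and take $\A=\per_\dg A$ and $G=-\lotimes_AV$. Applying $\per$ to the sequence in (K2) gives
\[ \Db(\md A)\longrightarrow\rC_e(A)\longrightarrow\rC_e^{(1/a)}(A). \]
This defines the {\it $e$-cluster category} and its {\it $a$-folded} version \cite{HaI,Ha2}.

\begin{Lem}\label{root}
In the setting of {\rm(K1)}, suppose that $\T=H^0\C$ is $\Hom$-finite and $\gldim A\leq N$. Let $F$ be a dg automorphism of $\C$ such that $F^{-a}[N]$ is a Serre functor of $\T$ and
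\[ \Hom_\T(T,F^qT[l])=0\quad\text{for all } q\geq0 \text{ and } l\neq0. \]
Then $F$ corresponds to the bimodule $U=\Hom_\T(T,FT)$, condition \ref{def}{\rm(i)} holds, and $A$ is $N$-representation infinite.
\end{Lem}
\begin{proof}
Let $W$ correspond to $F$, so that $H^l(W^q)\simeq\Hom_\T(T,F^qT[l])$ as bimodules for all $q,l\in\Z$. A complex with cohomology only in degree $0$ is isomorphic in $\rD(A^e)$ to that cohomology. Thus $W\simeq U$. By Serre duality, $H^l(W^{-a}[N])\simeq D\Hom_\T(T,T[-l])$. This vanishes for $l\neq0$, and for $l=0$ it is the bimodule $DA$, since the duality is natural in both variables. Hence $W^{-a}[N]\simeq DA$ in $\rD(A^e)$, and taking inverses gives (i). Finally, $\nu_N^{-i}A\simeq W^{ai}$ has cohomology only in degree $0$ for $i\geq0$.
\end{proof}

A subcategory $\M=\add\M$ of $\T$ is {\it $e$-cluster tilting} if it is functorially finite, consists exactly of the $X$ with $\Hom_\T(X,\M[m])=0$ for $0<m<e$, and also consists exactly of the $X$ with $\Hom_\T(\M,X[m])=0$ for $0<m<e$. We denote by $\X\ast\Y$ the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. The next criterion is well known.

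\begin{Lem}\label{crit}
Let $\T$ be a $\Hom$-finite triangulated category, and let $\M$ be the additive closure of a family of objects with local endomorphism rings. Suppose that $\Hom_\T(\M,\M[m])=0$ for $0<m<e$ and that $\T=\M\ast\M[1]\ast\cdots\ast\M[e-1]$. Then $\M$ is $e$-cluster tilting and $\T$ is idempotent complete.
\end{Lem}
\begin{proof}
Each $X$ lies in a triangle $M\to X\to Y\to M[1]$ with $M\in\M$ and $Y\in\M[1]\ast\cdots\ast\M[e-1]$. As $\Hom_\T(\M,Y)=0$, the first map is a right $\M$-approximation. If $\Hom_\T(X,\M[m])=0$ for $0<m<e$, then the second map is zero, so $X\in\M$. The other two conditions are dual.

The idempotent completion of $\T$ is triangulated \cite{BS} and Krull-Schmidt, so $\M$ is closed under summands in it. In such a category, if additive subcategories $\X,\Y$ are closed under summands and $\Hom(\X,\Y)=0$, then $\X\ast\Y$ is closed under summands \cite[2.1(1)]{IY}. Applying this repeatedly, we see that $\T$ is closed under summands in its completion.
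\end{proof}

\section{Veronese subrings}
We return to the notation of the introduction, and put $N=d-a-1$.

\subsection{The tilting object}
We first prove the graded half of \ref{main}.

\begin{Thm}\label{tilting}
The object $T\in\sg^\Z\!R$ is tilting, $A$ is $N$-representation infinite, and $(U,P)$ is a strict $a$-th root pair of $\nu_N^{-1}$.
\end{Thm}

We use the following classical facts. The ring $R$ is a $d$-dimensional Gorenstein isolated singularity of Gorenstein parameter $a$, and $S$ is a maximal Cohen-Macaulay (CM) $R$-module; see \cite{GW,KMV}. For $r\geq0$ put $\T_r=\sg^{\Z/r\Z}\!R$, so that $\T:=\T_0=\sg^\Z\!R$ and $\T_1=\sg R$. By \cite{Bu}, $\T_r$ is the stable category of $\Z/r\Z$-graded CM modules, with $[-1]=\Om$. It is enhanced by the dg category $\C_r$ of acyclic complexes of finitely generated $\Z/r\Z$-graded projective modules, and it is $\Hom$-finite as the singularity is isolated. Decomposing stable morphisms into homogeneous parts gives
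\begin{equation}\label{cover}
\Hom_{\T_r}(X,Y)=\bigoplus_{i\in r\Z}\Hom_\T(X,Y(i))\quad\text{for } X,Y\in\T.
\end{equation}
By Auslander-Reiten duality \cite{AR} (see also \cite{KMV,IT}), $\T$ has the Serre functor
\[ (-a)[d-1]=F^{-a}[N],\quad\text{where } F:=(1)[-1]. \]
Note that $F$ is a dg automorphism of $\C_0$ and that $T=\bigoplus_{i=0}^{a-1}F^iS$.

For $j\in\Z$, the {\it Veronese module} $M_j$ is the graded $R$-module whose degree $c$ part is the space of forms of degree $j+cn$. Thus
\[ M_0=R,\qquad M_{j+n}=M_j(1),\qquad S(q)=M_{qn}\oplus\cdots\oplus M_{qn+n-1}, \]
and $M_j=0$ in $\T$ if $n\mid j$. If $n\nmid j$, the part of the Koszul complex of $x_1,\ldots,x_d$ in degrees congruent to $j$ modulo $n$ is an exact sequence
\begin{equation}\label{koszul}
0\to M_{j-d}\to\cdots\to M_{j-s}^{\oplus\binom ds}\to\cdots\to M_{j-1}^{\oplus d}\to M_j\to0.
\end{equation}

\begin{Lem}[{cf.\ \cite{Iy,IT}}]\label{ct}
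Let $r\geq0$ and $\M_r=\add\{S(i)\mid i\in\Z\}\subset\T_r$.
\begin{enumerate}
\item $\Hom_R(M_i,M_j)\simeq M_{j-i}$ as graded modules.
\item $\Ext_R^m(S,S)=0$ for $0<m<d-1$.
\item $\T_r=\M_r\ast\M_r[1]\ast\cdots\ast\M_r[d-2]$.
\item $\M_r$ is $(d-1)$-cluster tilting, and $\T_r$ is idempotent complete.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Since $M_i$ has rank one, a homomorphism $M_i\to M_j$ is multiplication by a rational function $g$. As $M_i$ contains a power of $x_1$ and a power of $x_2$, the denominator of $g$ divides both. So $g$ is a polynomial, and comparing degrees gives $g\in M_{j-i}$.

(2) Suppose that $m>0$ is minimal with $\Ext^m_R(S,S)\neq0$. This module has finite length because the singularity is isolated. Applying $\Hom_R(-,S)$ to a free resolution of $S$ gives an exact sequence
\[ 0\to\End_R(S)\to C^0\to\cdots\to C^m\to Z\to0 \]
with $C^i\in\add S$ and $\Ext_R^m(S,S)\subset Z$. By (1), all terms before $Z$ are CM. The depth lemma at the irrelevant ideal gives $0=\depth Z\geq d-m-1$.

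(3) A $\Z/r\Z$-graded CM module $X$ is reflexive, hence is the kernel of a map $f$ between graded free modules of finite rank. Give the ring $S$ its usual grading modulo $rn$. Then $S\otimes_Rf$ is a map of graded free $S$-modules, and $f$ is its part in degrees divisible by $n$. Since $\gldim S=d$, the kernel of $S\otimes_Rf$ has a resolution of length at most $d-2$ by finitely generated graded projective $S$-modules. In degrees divisible by $n$, this is a resolution of $X$ by modules in $\add\{M_j\mid j\in\Z\}$.

(4) By (1) and \eqref{cover}, the finite dimensional algebra $\End_{\T_r}(M_j)$ is non-negatively graded, and its degree $0$ part is a quotient of $k$. So it is local or zero, and \ref{crit} applies by (2) and (3).
\end{proof}

We come to the main step.

\begin{Prop}\label{van}
If $q>-a$, then $\Hom_\T(S,S(q)[m])=0$ unless $q=-m\geq0$.
\end{Prop}
\begin{proof}
{\it Step 1: $m\leq0$ and $q+m<0$.} Here $q$ may be any integer. In a minimal graded free resolution of $S$, the $p$-th syzygy lives in degrees $\geq p$. So $S(q)[m]=\Om^{-m}S(q)$ lives in degrees $\geq-m-q>0$. It receives no non-zero map from $S$, which is generated in degree $0$.

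{\it Step 2: $m>0$.} For $m<d-1$ use \ref{ct}(2). For $m\geq d-1$, the space is Serre dual to $\Hom_\T(S,S(-a-q)[d-1-m])$. This is zero by Step~1, since $-a-q<0$.

{\it Step 3: $q+m>0$.} In terms of the summands $M_j$ of $S(q)$, we must show that
\[ \Hom_\T(S,M_j[m])=0\quad\text{whenever}\quad j\geq n-d\ \text{ and }\ j+nm\geq n. \]
We use induction on $j$, for all $m$ at once. If $n\mid j$ then $M_j=0$ in $\T$, and if $m>0$ then Step~2 applies. So assume that $n\nmid j$ and $m\leq0$. Then $j\geq j+nm\geq n+1$. By \eqref{koszul}, the object $M_j[m]$ is an iterated extension of copies of $M_{j-s}[m+s-1]$ with $1\leq s\leq d$. The induction hypothesis applies to each of them, because $j-s\geq n-d$ and
\[ (j-s)+n(m+s-1)=(j+nm-1)+(n-1)(s-1)\geq n. \qedhere \]
\end{proof}

\begin{proof}[Proof of \ref{tilting}]
Since $F^qS[l]=S(q)[l-q]$, we can restate \ref{van} as follows:
\begin{equation}\label{helix}
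\text{if } j-i>-a,\ \text{ then }\ \Hom_\T(F^iS,F^jS[l])=0\ \text{ unless } l=0 \text{ and } j\geq i.
\end{equation}
In particular,
\begin{equation}\label{TT}
\Hom_\T(T,F^qT[l])=0\quad\text{for all } q\geq0 \text{ and } l\neq0.
\end{equation}

The subcategory $\thick T$ contains $M_0,\ldots,M_{d-1}$. If it contains $M_{j-d+1},\ldots,M_{j-1}$, then it contains $M_j$ exactly when it contains $M_{j-d}$. Indeed, both objects are zero if $n\mid j$, and otherwise \eqref{koszul} applies. So it contains every $M_j$, and equals $\T$ by \ref{ct}(3). With \eqref{TT} for $q=0$, this shows that $T$ is tilting.

In $\T$, the object $T$ is the sum of the $d-a$ objects $F^qM_i$ with $0\leq q<a$ and $0<i<n$. These are non-zero, since such an $M_i$ has rank one and is not cyclic. Order them lexicographically by $(q,i)$. By \eqref{helix} and \ref{ct}(1), each has endomorphism ring $k$ and has no non-zero map to an earlier one. Thus $A$ is a triangular matrix algebra of size $d-a$ with diagonal entries $k$, so $\gldim A\leq d-a-1=N$.

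By \ref{ct}(4) and \eqref{TT}, we may now apply \ref{root}. It shows that $A$ is $N$-representation infinite, that \ref{def}(i) holds, and that the equivalence $\T\simeq\Db(\md A)$ takes $F^iS$ to $P\lotimes_AU^i$. Hence \ref{def}(ii) follows from \eqref{helix}, and \ref{def}(iii) from $T=\bigoplus_{i=0}^{a-1}F^iS$.
\end{proof}

\subsection{Cluster categories}
The second half of \ref{main} is now formal. By \ref{tilting}, $V=U[1]$ is an $a$-th root of $\RHom_A(DA,A)[d-1]$. It corresponds to the degree shift $(1)=F[1]$, and it is the root which defines $\rC^{(1/a)}_{d-1}(A)$.

\begin{Thm}\label{cluster}
There is a commutative diagram \eqref{diagram} with vertical triangle equivalences, and it restricts to the diagram \eqref{ctdiagram} of $(d-1)$-cluster tilting subcategories.
\end{Thm}
\begin{proof}
Forgetting the grading, partly or entirely, gives a commutative diagram of dg functors
\[ \xymatrix@R=5mm{
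\C_0\ar[r]&\C_a\ar[r]&\C_1\\
\C_0\ar[r]\ar@{=}[u]&\C_0/(a)\ar[r]\ar[u]&\C_0/(1).\ar[u] } \]
Apply $\per$ to it. The upper row becomes that of \eqref{diagram}, since each $\T_r$ is idempotent complete. By \ref{root}, the pair $(\C_0,(1))$ is quasi-equivalent to $(\per_\dg A,-\lotimes_AV)$, so by (K2) the lower row becomes that of \eqref{diagram}.

By \eqref{cover}, the vertical dg functors are quasi-isomorphisms on morphism complexes. The induced functors to $\T_r$ are therefore fully faithful, with thick images. These images contain $\M_r$, so the functors are equivalences by \ref{ct}(3). This gives \eqref{diagram}.

The left equivalence takes $S(i)=F^iS[i]$ to $P\lotimes_AU^i[i]$, and by commutativity so do the other two. This gives \eqref{ctdiagram}, whose entries are $(d-1)$-cluster tilting by \ref{ct}(4).
\end{proof}

We close with two remarks which are not needed for the proof.

\begin{Rem}\label{misprint}
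The middle equivalence takes $\add T$ to $\add A$. For $a\geq2$ this category is not equivalent to $\M_a$, so $\add A$ cannot be the lower middle entry of \eqref{ctdiagram}. To see this, we compare endomorphism algebras using \eqref{cover}.

Steps 1 and 3 of \ref{van} give $\Hom_\T(S,S(q))=0$ for $q\neq0$. Hence $\End_{\T_a}(\bigoplus_{i=0}^{a-1}S(i))$ is a product of copies of $\End_\T(S)$. The latter is triangular of size $n-1$, so it has global dimension at most $n-2$.

On the other hand, $\Hom_\T(T,T(ai))=\Hom_\T(T,F^{ai}T[ai])$ is Serre dual to $\Hom_\T(T,F^{-ai-a}T[N-ai])$. By \eqref{TT} it vanishes both for $i>0$ and for $i<0$. So $\End_{\T_a}(T)=A$. As $\Ext^N_A(DA,A)=\nu_N^{-1}A\neq0$, this algebra has global dimension $N=a(n-1)-1>n-2$.
\end{Rem}

\begin{Rem}
Steps 1 and 3 of \ref{van} also show that $\underline{\Hom}_R(S,\Om^pS)$ lives in degree $p$ for every $p\geq0$. This is \cite[4.6(1)]{Ha}, which is used there, along with \ref{main}, to construct twisted Calabi-Yau algebras.
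\end{Rem}

\end{document}
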